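\documentclass[11pt]{amsart}

\usepackage{amssymb}

\evensidemargin\oddsidemargin

\newtheorem*{Conj}{Conjecture}
\newtheorem*{Theo}{Theorem}
\newtheorem*{Coro}{Corollary}
\newtheorem*{Prop}{Proposition}
\newtheorem*{Rem}{Remark}
\newtheorem{Lemm}{Lemma}

\def\a{\alpha}
\def\B{{\bf B}}
\def\G{{\bf \Gamma}}
\def\Ga{\Gamma}
\def\PP{{\bf P}}
\def\Z{{\bf Z}}
\def\eps{\varepsilon}
\def\esp{{\mathbb{E}}}
\def\pb{{\mathbb{P}}}
\def\ii{{\rm i}}
\def\lbd{\lambda}
\def\elaw{\stackrel{d}{=}}

\begin{document}
\baselineskip=18pt

\title[Stable first passage times]{A disproof of Letemplier and Simon's conjecture on stable first passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Letemplier and Simon conjectured that the first passage time of a strictly $\a$-stable L\'evy process is infinitely divisible if and only if $\a\ge 1.$ We show that both implications are false. If $\rho$ is the positivity parameter, the passage time above one is infinitely divisible when $\rho\le 1/3,$ when $\rho\le 1/2$ and $\a\le 3/4,$ and when $6\a+\rho\le 1.$ For every $\a\in[1,2),$ it is not infinitely divisible when positive jumps are present but sufficiently rare.
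\end{abstract}

\maketitle

\section{Introduction and statement of the result}

This paper deals with the law of the first passage time
$$T\; =\; \inf\{t>0,\; X_t>1\}$$
of a strictly $\a$-stable L\'evy process $X$ starting from zero. Up to a multiplicative constant, this law depends only on $\a$ and on the positivity parameter $\rho=\pb[X_1>0].$ We assume $\rho>0,$ so that $T$ is a.s. finite. The admissible values are $\rho\in(0,1]$ for $\a<1,$ $\rho\in(0,1)$ for $\a=1,$ and $\rho\in[1-1/\a,1/\a]$ for $\a\in(1,2].$ By self-similarity $T^{-1/\a}$ is distributed as the supremum of $X$ on $[0,1],$ whose study goes back to Darling \cite{Da} and Bingham \cite{Bi}. Its Mellin transform was obtained by Kuznetsov \cite{Ku} in terms of the double Gamma function - see also \cite{KP}. Two cases are elementary. Write $\simeq$ for an identity in law up to a positive constant factor, and let $\Z_\mu$ be the positive stable random variable with Laplace transform $e^{-\lbd^\mu},$ where $\mu\in(0,1]$ and $\Z_1=1.$ If $\a\rho=1$ then $X$ has no positive jumps and $T\simeq\Z_{1/\a}.$ If $\rho=1$ then $X$ is a subordinator and $T\simeq\Z_\a^{-\a}.$

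We ask whether $T$ is infinitely divisible (ID for short). Without positive jumps the process visits every level on its way up, and the property follows from the strong Markov property. The overshoot destroys this argument in all other cases, and for subordinators the tail of $T$ is too thin to be that of an ID law. The following was proposed in 2015 by Letemplier and Simon, at the end of the introduction of \cite{LS}.

\begin{Conj} The random variable $T$ is {\em ID} if and only if $\a\ge 1.$
\end{Conj}

The paper \cite{LS} considers downward passage, so that our $\rho$ is its $\hat\rho.$ We show that neither implication holds.

\begin{Theo} {\em (a)} The random variable $T$ is {\em ID} under each of the conditions
$$\mbox{\em (i)}\;\;\rho\le 1/3,\qquad\quad \mbox{\em (ii)}\;\;\rho\le 1/2\;\;\mbox{and}\;\;\a\le 3/4,\qquad\quad \mbox{\em (iii)}\;\;6\a+\rho\le 1.$$
More precisely, its law is a scale mixture of the Gamma law with shape parameter $2$ under {\em (i)} or {\em (ii)}, and it has a log-convex density under {\em (iii)}.

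{\em (b)} For every $\a_0\in(0,2]$ there exists $\eta>0$ such that $T$ is not {\em ID} whenever
$$\a\rho<1,\qquad |\a-\a_0|<\eta\qquad\mbox{and}\qquad\rho>\min\{1,1/\a_0\}-\eta.$$
\end{Theo}

In particular, the parameters $\a\rho=1,$ for which $T$ is stable, are isolated from all the other parameters for which $T$ is ID. The next statement is an immediate consequence. Its last assertion shows that the conjecture also fails if it is read as a statement on all values of $\rho$ at once.

\begin{Coro} There exists $\a_*<2$ such that the following holds. If $X$ is symmetric, then $T$ is {\em ID} for $\a\le 3/4$ and is not {\em ID} for $\a_*<\a<2.$ If $\a>1$ and $X$ has no negative jumps, then $T$ is {\em ID} for $\a\le 3/2$ and is not {\em ID} for $\a_*<\a<2.$ The only index $\a$ such that $T$ is {\em ID} for every admissible $\rho$ is $\a=2.$
\end{Coro}

The case $\a_0<1$ of Part (b) was essentially noticed in \cite{LS}, as a consequence of the closure of the ID class under weak limits. It is also proved there that $\log T$ is self-decomposable, and the parameters for which $T$ has a non-increasing density are determined. We are not aware of any earlier example of a stable process with positive jumps such that $T$ is ID, nor of an example with $\a\ge1$ such that $T$ is not ID. The Theorem settles the conjecture, but it does not describe the whole set of parameters for which $T$ is ID. We return to this point in Section 3.

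Our method comes from the proof by Bosch and Simon \cite{BS} of Bondesson's conjecture on stable densities. These authors expand $\Z_\a^{-1}$ as an infinite Beta product by means of Malmsten's formula, extract a Gamma factor from the product, and conclude with a property which survives multiplication by the remaining factors. The time $T$ is a quotient of two infinite Beta products \cite{LS}, and it was suggested in \cite{LS} that this might help to prove the if part of the conjecture. The closure property used in \cite{BS} is of no help here, because $T$ is never a generalized Gamma convolution when $\a\rho<1.$ We rely instead on Kristiansen's theorem \cite{Kr}, which requires a Gamma factor of shape $2.$ This factor draws on both products at once, and it is extracted together with a random variable whose density involves the square of a Bessel function. Such variables appear in \cite{KSW}, and the combination of Kristiansen's theorem with moments of Gamma type was used by Wang \cite{Wa} for powers of half $\a$-Cauchy variables. For Part (b) we extract a stable factor. What is left is close to a constant but has a heavy lower tail, and this produces a corner in the rescaled Laplace exponent.

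\section{Proof of the Theorem}

We write $\G_a$ and $\B_{a,b}$ for the standard Gamma and Beta random variables, whose densities are proportional to $x^{a-1}e^{-x}$ on $(0,\infty)$ and to $x^{a-1}(1-x)^{b-1}$ on $(0,1).$ The factors of a product or of a quotient are always independent. Let $g,h$ be real functions on $(0,\infty)$ such that $x(|g(x)|+|h(x)|)$ is integrable. We say that a positive random variable $V$ has {\em type} $(g,h)$ if, for some real $\kappa$ and all real $t,$
\begin{equation}
\label{Type}
\esp[V^{\ii t}]\; =\; \exp\left[\ii\kappa t+\int_0^\infty(e^{-\ii tx}-1+\ii tx)\,g(x)\,\frac{dx}{x}+\int_0^\infty(e^{\ii tx}-1-\ii tx)\,h(x)\,\frac{dx}{x}\right].
\end{equation}
Types add up under products. The variable $V^{-1}$ has type $(h,g),$ and $V^r$ has type $(g(\cdot/r),h(\cdot/r))$ for $r>0.$ We allow $g$ and $h$ to change sign. By the L\'evy-Khintchine formula, every pair of non-negative functions with the above integrability is the type of some $V,$ and then $\kappa=\esp[\log V]$ and
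\begin{equation}
\label{Var}
{\rm Var}[\log V]\; =\;\int_0^\infty x\,(g(x)+h(x))\,dx.
\end{equation}
This gives the following comparison principle: if $V$ and $V'$ have types $(g,h)$ and $(g',h')$ with $g'\le g$ and $h'\le h,$ then $V\elaw V'\times R$ for some positive random variable $R.$

Malmsten's formula
\begin{equation}
\label{Malm}
\frac{\Ga(a+s)}{\Ga(a)}\; =\;\exp\left[\psi(a)s+\int_0^\infty(e^{-sx}-1+sx)\,\frac{e^{-ax}}{1-e^{-x}}\,\frac{dx}{x}\right],\qquad \Re(s)>-a,
\end{equation}
where $\psi=\Ga'/\Ga,$ gives the types of Gamma and Beta variables. For $a,b,c>0$ the infinite Beta product
$$\PP(a,b,c)\; =\;\prod_{n=0}^\infty e^{\psi(a+nb+c)-\psi(a+nb)}\,\B_{a+nb,c}$$
converges a.s., has finite moments of all orders $s>-a,$ and satisfies (\ref{Type}) with $\kappa=0,$
\begin{equation}
\label{TypeP}
g(x)\; =\;\frac{e^{-ax}(1-e^{-cx})}{(1-e^{-x})(1-e^{-bx})}\qquad\mbox{and}\qquad h(x)\; =\;0,
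\end{equation}
see Section 2.1 in \cite{LS}. We set $\PP(a,b,0)=1.$ Lemma 2 in \cite{BS} and the case $q=0$ of the main theorem of \cite{LS} state respectively that
\begin{equation}
\label{Fact}
\Z_\mu^{-1}\;\simeq\;\PP(\mu,\mu,1-\mu)\qquad\mbox{and}\qquad T\;\simeq\;\frac{\PP(1,\,1/\a,\,1/\a-\rho)}{\PP(\rho,\,1/\a,\,1-\rho)},
\end{equation}
for all $\mu\in(0,1]$ and all admissible $(\a,\rho).$ Our first lemma is a criterion for extracting $\G_2$ from this quotient.

\begin{Lemm} Suppose that there exist $c,p>0$ such that, for all $x>0,$
\begin{equation}
\label{H}
\frac{e^{-px}}{1-e^{-2x}}\;\le\;\frac{e^{-\a\rho x}-e^{-\a x}}{(1-e^{-x})(1-e^{-\a x})}
\end{equation}
and
\begin{equation}
\label{G}
\frac{e^{-cx}-e^{-(c+1)x}-e^{-(2c+p)x}}{1-e^{-2x}}\;\le\; e^{-\a x}\,-\,\frac{e^{\a\rho x}-1}{(e^x-1)(e^{\a x}-1)}\cdot
\end{equation}
Then $T\elaw\G_2\times V$ for some positive random variable $V.$
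\end{Lemm}

\begin{proof} Let $J_\nu$ be the Bessel function of index $\nu=(c+p-1)/2>-1/2.$ The Weber-Schafheitlin integral - see Section 13.41 in \cite{Wat} - and the duplication formula give
$$\int_0^\infty y^{-c-s}J_\nu(y)^2\,dy\; =\;\frac{\Ga(\frac{c+s}{2})\,\Ga(\frac{p-s}{2})}{2\sqrt{\pi}\;\Ga(\frac{c+1+s}{2})\,\Ga(\frac{2c+p+s}{2})},\qquad -c<\Re(s)<p.$$
Hence there is a positive random variable $Y$ with density proportional to $y^{-c}J_\nu(y)^2.$ Applying (\ref{Malm}) to each of the four Gamma functions, we see that $Y^{-1}$ has type $(g_0,h_0),$ where $g_0$ is the left-hand side of (\ref{G}) and $h_0$ is the left-hand side of (\ref{H}).

By (\ref{TypeP}) and (\ref{Fact}) the variable $T^{1/\a}$ has type $(g,h),$ where $h$ is the right-hand side of (\ref{H}) and
$$g(x)\; =\;\frac{e^{-\a x}(1-e^{-(1-\a\rho)x})}{(1-e^{-\a x})(1-e^{-x})}\; =\;\frac{e^{-2\a x}}{1-e^{-\a x}}\,+\,e^{-\a x}\,-\,\frac{e^{\a\rho x}-1}{(e^x-1)(e^{\a x}-1)}\cdot$$
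Since $\G_2^{1/\a}$ has type $(e^{-2\a x}/(1-e^{-\a x}),0),$ the hypotheses say exactly that the type of $\G_2^{1/\a}\times Y^{-1}$ is dominated by that of $T^{1/\a}.$ The comparison principle yields $T^{1/\a}\elaw\G_2^{1/\a}\times Y^{-1}\times R,$ and we take $V=(R/Y)^\a.$
\end{proof}

\begin{Rem} {\em The function $g_0$ is negative near zero, so that $Y^{-1}$ is not a Beta product. This sign is what compensates for the part of $\G_2$ which is missing from the numerator in (\ref{Fact}). For $c=p=1$ the variable $\G_2\times Y^{-1}$ has, up to scaling, the half-Cauchy law.}
\end{Rem}

\begin{Lemm} The inequalities {\em (\ref{H})} and {\em (\ref{G})} hold for all $x>0$ in the two following cases.

{\em (a)} $\rho\le 1/2$ and $\a\le 3/4,$ with $c=1$ and $p=1/2+\a/4.$

{\em (b)} $\rho\le 1/3$ and $3/4\le\a\le 3/2,$ with $c=2$ and $p=1/2.$
\end{Lemm}

\begin{proof} The two right-hand sides decrease with $\rho,$ so that we may take $\rho=1/2$ in (a) and $\rho=1/3$ in (b). In both cases we set $v=e^{-x/2}\in(0,1).$

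(a) Put $a=\a x/4.$ The inequality (\ref{H}) reads
$$\frac{e^{-a}}{2\cosh(x/2)\,(1-v^2)}\;\le\;\frac{e^{-a}}{2\cosh(a)\,(1-v^2)},$$
and it holds because $a\le x/2.$ After division by $v^2,$ the inequality (\ref{G}) reads
$$\frac{1}{1+v^2}\,+\,e^{-a}\left(\frac{1}{2\cosh(a)\,(1-v^2)}-\frac{v^3}{1-v^4}\right)\;\le\; e^{(1-\a)x}.$$
The expression in parentheses is at most
$$\frac{1}{2(1-v^2)}-\frac{v^3}{1-v^4}\; =\;\frac12+\frac{v^2(1-v)}{2(1+v^2)(1+v)}\;\le\;\frac12+\frac{\tanh(x/4)}{4}\;\le\;\frac12+\frac{x}{16}\cdot$$
On the other hand, we have $(1+v^2)^{-1}=(1+\tanh(x/2))/2\le 1/2+x/4.$ Since $\a\le 3/4,$ this implies
$$e^{a}\left(e^{(1-\a)x}-\frac{1}{1+v^2}\right)\;\ge\;\left(1+\frac{\a x}{4}\right)\left(\frac12+\Big(\frac34-\a\Big)x\right)\;\ge\;\frac12+\Big(\frac34-\frac{7\a}{8}\Big)x\;\ge\;\frac12+\frac{3x}{32},$$
and (\ref{G}) follows.

(b) Put $w=e^{-\a x/3},$ so that $v\le w\le\sqrt{v}.$ After multiplication by $1-v^2,$ the inequality (\ref{H}) is a consequence of
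$$\frac{v}{1+v^2}\;\le\;\frac{v+v^2}{1+v+v^2}\;\le\;\frac{w+w^2}{1+w+w^2}\cdot$$
The left-hand side of (\ref{G}) equals $v^4(1-v^2-v^5)/(1-v^4).$ Its right-hand side equals
$$w^2\left(w-\frac{v^2}{(1+w+w^2)(1-v^2)}\right)\;\ge\; w^2\left(v-\frac{v^2}{(1+v+v^2)(1-v^2)}\right)\; =\;\frac{w^2\,v\,(1-v^3-v^4)}{(1+v+v^2)(1-v^2)}\cdot$$
It is therefore enough to show that
\begin{equation}
\label{Poly}
w^2\,(1-v^3-v^4)(1+v^2)\;\ge\; v^3\,(1-v^2-v^5)(1+v+v^2).
\end{equation}
Suppose first that $v^3+v^4\le 1.$ As $w^2\ge v^2,$ the inequality (\ref{Poly}) follows from
$$(1-v^3-v^4)(1+v^2)-v(1-v^2-v^5)(1+v+v^2)\; =\;1-(v-v^8)-(v^3-v^7)\; >\;0,$$
where we have used that on $(0,1)$
$$v-v^8\,\le\,\frac78\Big(\frac18\Big)^{1/7}<\,\frac23\qquad\mbox{and}\qquad v^3-v^7\,\le\,\frac47\Big(\frac37\Big)^{3/4}<\,\frac13\cdot$$
Suppose next that $v^3+v^4>1.$ As $w^2\le v,$ it suffices to check that
$$(v^3+v^4-1)(1+v^2)\;\le\;(v^2+v^5-1)(v^2+v^3+v^4).$$
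This holds factor by factor, because $v^2+v^5-v^3-v^4=v^2(1-v)(1-v^2)\ge0$ and $1<v^3+v^4.$
\end{proof}

The preceding criterion cannot apply when $\rho>1/2$ - see Section 3.2. For such parameters we keep only the first factor of each product in (\ref{Fact}).

\begin{Lemm} Let $\rho\in(0,1)$ and $b\ge(5+\rho)/(1-\rho).$ The density of $\B_{1,b}\times\B_{\rho,1-\rho}^{-1}$ is log-convex on $(0,\infty).$
\end{Lemm}

\begin{proof} This density is a constant multiple of
$$f(t)\; =\;\int_0^1u^\rho(1-u)^{-\rho}(1-tu)_+^{b-1}\,du,$$
which is positive and of class $C^2$ since $b>5.$ Fix $t>0$ and set $\lbd=1-t.$ Set also $L=1/\lbd$ if $\lbd>0,$ and $L=\infty$ otherwise. Differentiating under the integral and changing the variable $y=u/(1-tu),$ we get
$$\frac{f'(t)}{f(t)}\; =\;-(b-1)\,\esp[Y]\qquad\mbox{and}\qquad\frac{f''(t)}{f(t)}\; =\;(b-1)(b-2)\,\esp[Y^2],$$
where $Y$ has a density proportional to $y^\rho(1-\lbd y)^{-\rho}(1+ty)^{-b-1}$ on $(0,L).$ We have to show that $\esp[Y^2]/\esp[Y]^2\ge(b-1)/(b-2).$

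The decreasing function $(1+ty)^{-b-1}$ is, on $(0,L),$ a positive mixture of the indicator functions of the intervals $(0,\ell)$ with $\ell\le L$ and $\ell<\infty.$ For $\ell<L$ and $y>0$ we have
$$(1-\lbd y)^{-\rho}\,{\bf 1}_{\{y<\ell\}}\; =\;\frac{\sin(\pi\rho)}{\pi}\,(1-\lbd\ell)^{1-\rho}\int_0^\ell(w-y)^{-\rho}\,{\bf 1}_{\{y<w\}}\,\frac{(\ell-w)^{\rho-1}}{1-\lbd w}\,dw.$$
Indeed, the substitution $w=y+(\ell-y)r$ reduces this to Euler's integral
$$\int_0^1\frac{r^{-\rho}(1-r)^{\rho-1}}{1-zr}\,dr\; =\;\frac{\pi}{\sin(\pi\rho)}\,(1-z)^{\rho-1},\qquad z\,=\,\frac{\lbd(\ell-y)}{1-\lbd y}\,<\,1.$$
For $\ell=L<\infty,$ the function $(1-\lbd y)^{-\rho}$ is itself a multiple of $(L-y)^{-\rho}.$ Consequently, the density of $Y$ is a positive mixture of the functions $y^\rho(w-y)^{-\rho}{\bf 1}_{\{y<w\}}$ with $w>0.$ This means that $Y\elaw\B_{1+\rho,1-\rho}\times W$ for some positive $W.$ Since $\esp[W^2]\ge\esp[W]^2,$ we obtain
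$$\frac{\esp[Y^2]}{\esp[Y]^2}\;\ge\;\frac{\esp[\B_{1+\rho,1-\rho}^2]}{\esp[\B_{1+\rho,1-\rho}]^2}\; =\;\frac{2(2+\rho)}{3(1+\rho)}\cdot$$
The last quantity is at least $(b-1)/(b-2)$ precisely when $b(1-\rho)\ge5+\rho.$
\end{proof}

The last lemma contains the obstruction behind Part (b).

\begin{Lemm} Let $\mu_n\in[1/2,1]$ converge to $\mu,$ let $\eps_n>0$ converge to zero, and let $W_n$ be positive random variables. Suppose that there are constants $c>0$ and $C_\delta<\infty$ such that, for $n$ large enough,
$$\pb[\,|\log W_n|>\delta\,]\;\le\; C_\delta\,\eps_n\quad\mbox{for all $\delta>0$}\qquad\mbox{and}\qquad\pb[W_n\le y]\;\ge\; c\,\eps_n\,y^2\quad\mbox{for all $y\in(0,1].$}$$
Then $\Z_{\mu_n}\times W_n$ is {\em ID} for at most finitely many $n.$
\end{Lemm}

\begin{proof} Set $L_n=-\log\eps_n$ and, for $\lbd>0,$
$$E_n(\lbd)\; =\;\esp\big[\exp(-\lbd L_n^{1/\mu_n}\,\Z_{\mu_n}W_n)\big]\; =\;\esp\big[\exp(-L_n(\lbd W_n)^{\mu_n})\big].$$
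Fix $\lbd,\delta>0$ and take $n$ large. The first assumption gives
$$(1-C_\delta\,\eps_n)\exp(-L_n\lbd^{\mu_n}e^{\delta})\;\le\; E_n(\lbd)\;\le\;\exp(-L_n\lbd^{\mu_n}e^{-\delta})\,+\,C_\delta\,e^{-L_n}.$$
Since $\mu_n\ge1/2,$ the second assumption gives
$$E_n(\lbd)\;\ge\; e^{-1}\,\pb[\lbd W_n\le L_n^{-2}]\;\ge\; c\,e^{-1}\lbd^{-2}L_n^{-4}\,e^{-L_n}.$$
Letting $n\to\infty$ and then $\delta\to0,$ we deduce that
$$-\frac{\log E_n(\lbd)}{L_n}\;\longrightarrow\;\min\{\lbd^\mu,1\}$$
for every $\lbd>0.$ If $\Z_{\mu_n}\times W_n$ is ID, the left-hand side is a Bernstein function of $\lbd.$ A finite pointwise limit of Bernstein functions is a Bernstein function - see Chapter 3 in \cite{SSV} - and is hence analytic on $(0,\infty).$ The function $\min\{\lbd^\mu,1\}$ is not differentiable at one, so it cannot be such a limit.
\end{proof}

We are now ready to prove Part (a) of the Theorem. If $\rho\le1/3,$ the admissibility condition $\rho\ge1-1/\a$ forces $\a\le3/2.$ Hence every pair $(\a,\rho)$ satisfying (i) or (ii) falls under one of the two cases of Lemma 2, and Lemma 1 shows that $T\elaw\G_2\times V.$ Kristiansen's theorem \cite{Kr}, which is also Theorem VI.4.5 in \cite{SVH}, asserts that $\G_2\times V$ is ID for every positive random variable $V.$ This settles (i) and (ii).

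Under (iii) we have $\rho<1,$ and $b=1/\a-\rho$ satisfies
$$b(1-\rho)\;\ge\;6-\rho(1-\rho)\; =\;5+\rho+(1-\rho)^2.$$
By (\ref{Fact}), one has $T\elaw\B_{1,b}\times\B_{\rho,1-\rho}^{-1}\times R$ for some positive $R.$ Mixtures of log-convex functions are log-convex by H\"older's inequality, so that $T$ has a log-convex density on $(0,\infty)$ by Lemma 3. Every such density is ID - see Theorem 51.4 in \cite{Sa}.

For Part (b), consider admissible pairs $(\a_n,\rho_n)$ such that $\a_n\rho_n<1,$ $\a_n\to\a_0$ and $\rho_n\to\min\{1,1/\a_0\},$ and let $T_n$ be the corresponding passage times. Since $\rho_n\le\min\{1,1/\a_n\},$ it is enough to show that only finitely many $T_n$ are ID.

Suppose first that $\a_0<1.$ By (\ref{TypeP}), (\ref{Fact}) and dominated convergence, suitable multiples of $T_n$ converge in law to $M=\Z_{\a_0}^{-\a_0}.$ The function $\esp[e^{\lbd M}]=\sum_{k\ge0}\lbd^k/\Ga(1+\a_0k)$ is entire of finite order. For a non-degenerate positive ID law, the L\'evy-Khintchine formula shows that the logarithm of this function would grow at least exponentially as $\lbd\to+\infty.$ Hence $M$ is not ID, and we conclude because the ID class is weakly closed.

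Suppose now that $\a_0\in[1,2].$ Set $\mu_n=\min\{1,1/\a_n\}$ and $\eps_n=1/\a_n-\rho_n,$ so that $\eps_n>0,$ $\eps_n\to0$ and $0\le\mu_n-\rho_n\le\eps_n.$ If $\a_n>1,$ it follows from (\ref{TypeP}) that
$$\PP(\rho_n,\,1/\a_n,\,1-\rho_n)\;\elaw\;\PP(\rho_n,\,1/\a_n,\,\mu_n-\rho_n)\,\times\,\PP(\mu_n,\,\mu_n,\,1-\mu_n),$$
and this identity is trivial if $\a_n\le1.$ Both parts of (\ref{Fact}) then yield
$$T_n\;\simeq\;\Z_{\mu_n}\times W_n\qquad\mbox{with}\qquad W_n\; =\;\frac{\PP(1,\,1/\a_n,\,\eps_n)}{\PP(\rho_n,\,1/\a_n,\,\mu_n-\rho_n)}\cdot$$
We have $\esp[\log W_n]=0.$ For $n$ large one has $\rho_n\ge1/3,$ and (\ref{Var}) gives
$${\rm Var}[\log W_n]\;\le\;2\eps_n\int_0^\infty\frac{x^2e^{-x/3}}{(1-e^{-x/2})^2}\,dx.$$
The integral is finite, so that the first assumption of Lemma 4 follows from Chebyshev's inequality. To check the second one, isolate the first Beta factor of the numerator and write $W_n=\B_{1,\eps_n}\times W_n'.$ The variable $\log W_n'$ has mean $\psi(1+\eps_n)-\psi(1),$ and its variance is at most that of $\log W_n.$ Hence $\pb[W_n'\le2]\ge1/2$ for $n$ large and, for all $y\in(0,1],$
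$$\pb[W_n\le y]\;\ge\;\frac12\,\pb[\B_{1,\eps_n}\le y/2]\; =\;\frac{1-(1-y/2)^{\eps_n}}{2}\;\ge\;\frac{1-e^{-\eps_ny/2}}{2}\;\ge\;\frac{\eps_n\,y}{8}\cdot$$
Lemma 4 applies, and the proof of the Theorem is complete. \qed

\section{Further remarks}

\subsection{Connection with generalized Gamma convolutions} It is shown in \cite{LS} that, for stable processes which do not jump towards the barrier, all the homogeneous functionals considered there are generalized Gamma convolutions (GGC). We refer to \cite{Bd} for this subclass of ID laws. For $T$ the converse holds, and it explains why we could use neither the GGC class nor an exponential factor.

\begin{Prop} If $\a\rho<1,$ the law of $T$ is neither a mixture of exponentials nor a {\em GGC}. In particular, the law of $T$ is a {\em GGC} if and only if $\a\rho=1.$
\end{Prop}

\begin{proof} Let $b=1/\a-\rho>0.$ By (\ref{Fact}) we have $T\elaw\B_{1,b}\times R,$ where $\esp[R^s]$ is finite for $-1-1/\a<s\le0.$ If $T\elaw\G_1\times V,$ then
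$$\esp[V^s]\; =\;\frac{\Ga(1+b)}{\Ga(1+b+s)}\;\esp[R^s],\qquad -1<s\le0.$$
The right-hand side is analytic in the strip $-1-1/\a<\Re(s)<0.$ The Mellin transform of a positive measure is singular at its abscissa of convergence, so that the identity extends to this strip. This is absurd, since the right-hand side vanishes at $s=-1-b.$ Hence $T$ is not a mixture of exponentials.

Next, dominated convergence shows that $\pb[T\le t]\sim b\,\esp[R^{-1}]\,t$ as $t\to0,$ whence $-\log\esp[e^{-\lbd T}]\sim\log\lbd$ as $\lbd\to\infty.$ If the law of $T$ were a GGC, it would have no drift and its Thorin measure would have total mass one. By Theorem 4.1.1 in \cite{Bd} it would be a mixture of exponentials, which we have just excluded. Finally, positive stable laws are GGC by Example 3.2.1 in \cite{Bd}.
\end{proof}

\subsection{The remaining parameters} By (\ref{TypeP}) and (\ref{Fact}), the type $(g,h)$ of $T$ satisfies $g(x)+h(x)=(1+\a(1-2\rho))/x+O(1)$ as $x\to0.$ Therefore
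$$\log\big|\esp[T^{\ii t}]\big|\;\sim\;-\frac{\pi}{2}\,(1+\a(1-2\rho))\,|t|,\qquad|t|\to\infty.$$
Since $\log|\Ga(2+\ii t)|\sim-\pi|t|/2,$ a factorization $T\elaw\G_2\times V$ requires $\rho\le1/2.$ The bound on $\rho$ in (ii) is hence optimal for this property. We have not tried to optimize the other numerical constants in Part (a), and the proof of Part (b) gives no explicit value for $\eta.$ In particular, we do not know whether $T$ is ID for the symmetric Cauchy process.

Both $g$ and $h$ decrease with $\rho.$ By the comparison principle, the two stronger properties obtained in Part (a) are thus preserved when $\rho$ decreases, as can also be read from Corollary 4 in \cite{LS}. We expect the same for infinite divisibility itself when $\a\rho<1,$ but we have no proof of this.

\subsection{Extension to hitting times} Suppose that $X$ has characteristic exponent $|\xi|^\a$ with $\a\in(1,2),$ and let $\tau=\inf\{t>0,\;X_t=1\}.$ It is classical - see e.g. \cite{YYY} - that $\esp[e^{-\lbd\tau}]=u(\lbd^{1/\a})/u(0),$ where
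$$u(x)\; =\;\int_0^\infty\frac{\cos(x\xi)}{1+\xi^\a}\,d\xi\; =\;\int_0^\infty e^{-xr}\,\frac{\sin(\pi\a/2)\,r^\a}{1+2\cos(\pi\a/2)\,r^\a+r^{2\a}}\,dr,\qquad x\ge0,$$
the second equality coming from a rotation of the contour. Hence $\tau\elaw\Z_{1/\a}\times W,$ where $W$ has density
$$\frac{\sin(\pi/\a)\sin(\pi\a/2)}{\pi}\,\times\,\frac{w^{1/\a}}{1+2\cos(\pi\a/2)\,w+w^2},\qquad w>0.$$
The last denominator lies between $(1-w)^2$ and $(1+w)^2.$ Both assumptions of Lemma 4 are therefore fulfilled with $\eps=\sin(\pi\a/2),$ uniformly in $\a\in[3/2,2).$ We conclude that the hitting time $\tau,$ like the passage time $T,$ is not ID for all $\a<2$ close enough to $2.$

\end{document}
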